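# Cut at quantiles, then halve: a short proof of the multiplicative restoration lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodwin and Wang proved that a shortest path avoiding $f$ failed edges splits into $8k+1$ subpaths, each of which is shortest after at most $f/k$ failures. They also gave a lower bound of the same order. We give short, self-contained proofs of both statements. For the upper bound, we sort the endpoints of the failed edges by distance from the source, cut the path at evenly spaced entries of this list, and halve each block. This gives $4k$ subpaths in linear time. A small refinement gives $4k-2$, which is exactly optimal for every $k\ge2$ and all large $f$.

## 1. Introduction

Graphs are finite and undirected, and are unweighted except in Section 5. A path in $G$ is an **$r$-fault replacement path**, or **$r$-fault path**, if it is a shortest path in $G-X$ for some set $X$ of at most $r$ edges. Every subpath of an $r$-fault path is an $r$-fault path. To *partition* a path is to cut it at vertices into consecutive subpaths.

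### Previous results

The restoration lemma of Afek, Bremler-Barr, Kaplan, Cohen and Merritt [1] partitions every $f$-fault path into $f+1$ shortest paths of $G$. It implies an additive trade-off: $k+1$ pieces with $f-k$ faults each. The main theorem of Bodwin and Wang [2] says that the true trade-off is multiplicative. We state it with our constant; their upper bound is $8k+1$.

> **Theorem 1.** Let $1\le k\le f$ be integers, and let $r=\lfloor f/k\rfloor$.
>
> **(a)** In any graph, every $f$-fault path can be partitioned into at most $4k$ subpaths that are $r$-fault paths.
>
> **(b)** Some simple graph has an $f$-fault path that cannot be partitioned into $2k$ or fewer subpaths that are $(r-2)$-fault paths.

The proof in [2] is the only previous one we know. Its upper bound takes greedy maximal subpaths, extends each by an edge, and chooses a minimum fault set for each extension. It classifies the extensions as "pre-light" or "post-light", following [3]. An exchange argument and Hall's theorem then produce many fault–subpath pairs, which are double counted. Polynomial running time requires a separate algorithm based on repeated matchings. The lower bound uses two interleaved families of exponentially spaced chords.

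### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Sections 2 and 3. It uses no outside results.

* For (a), we write down the pieces and their fault sets directly from one breadth-first search. There is no greedy process, minimum fault set, comparison of neighbouring blocks, or matching.
* For (b), the gadget is a single fan of evenly spaced chords.

Sections 4 and 5 give two by-products, which are not needed for Theorem 1.

* The exact worst-case number of pieces in (a) is $4k-2$ whenever $k\ge2$ and $f\ge72k^3$.
* The weighted and algorithmic theorems of [2] follow from the same construction. The running time is linear for unweighted graphs and near-linear for weighted graphs. Improving the running time was left open in [2].

Two ingredients have precedents. Following a competing path up to its first failed edge is also used in [2], and fault-free neighbourhoods of a path appear in distance oracles such as [4]. Placing $k$ lower-bound gadgets in series, each with two bad halves, is the scheme of [2].

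## 2. The upper bound

**Proof of Theorem 1(a).** Let $\pi=v_0v_1\cdots v_\ell$ be a shortest path in $G-F$, where $|F|\le f$. Write $\pi[a,b]$ for $v_a\cdots v_b$. Define the *level* of any vertex $u$ of $G$ by
$$\lambda(u)=\min\{\ell,\ \operatorname{dist}_{G-F}(v_0,u)\}.$$
Then $\lambda(v_i)=i$, and an edge outside $F$ changes the level by at most one.

**Cut.** List the levels of both endpoints of every edge of $F$, in sorted order and with repetitions. Mark every $(r+1)$-st entry, and let $c_1\le\dots\le c_t$ be the marked values. Since $t\le 2f/(r+1)<2k$, cutting $\pi$ at $v_{c_1},\dots,v_{c_t}$ gives at most $2k$ blocks. Fix a block $\pi[a,b]$. The entries strictly between $a$ and $b$ are consecutive in the list and unmarked, so there are at most $r$ of them. Hence the set
$$X=\{e\in F:\ e\text{ has an endpoint }u\text{ with }a<\lambda(u)<b\}$$
has at most $r$ edges.

**Halve.** If $b-a\le1$, the block is already a shortest path in $G$. Otherwise let $m=\lfloor(a+b)/2\rfloor$, so that $a<m<b$. We claim that both halves, $\pi[a,m]$ and $\pi[m,b]$, are shortest paths in $G-X$.

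Let $P$ be any path from $v_m$ to $v_b$ in $G-X$. While $P$ is at a level strictly between $a$ and $b$, its next edge is not in $F$, by the definition of $X$. So $P$ moves at most one level per step until it first reaches level $a$ or level $b$.

* If it reaches level $b$ first, then $|P|\ge b-m$.
* If it reaches level $a$ first, it needs at least one more edge to get to $v_b$. Then $|P|\ge(m-a)+1\ge b-m$.

Thus $\pi[m,b]$ is shortest. The argument for paths from $v_m$ to $v_a$ is symmetric, since the lengths of the two halves differ by at most one. Each of the at most $2k$ blocks therefore splits into at most two $r$-fault paths. ∎

## 3. The lower bound

We use the following observation.

> **(P)** If $\pi$ contains $p$ edge-disjoint subpaths, none of which is an $s$-fault path, then any partition of $\pi$ into $s$-fault paths has at least $p+1$ pieces.

Indeed, each of the $p$ subpaths must be cut at an interior vertex, and their interiors are disjoint.

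A *thick line* consists of vertices $0,1,\dots,N$, called *hubs*, with each two consecutive hubs joined by $f$ internally disjoint two-edge paths. Let $\pi$ run from hub $0$ to hub $N$, using one such path at each step. Between hubs $i$ and $j$ it has length $2|i-j|$.

Form $G$ by adding at most $f$ edges between hubs, called *chords*. Deleting the chords makes $\pi$ shortest, so $\pi$ is an $f$-fault path. The parallel paths guarantee the following.

> **(T)** After any set of fewer than $f$ edges is deleted, hubs $i$ and $j$ are still at distance at most $2|i-j|$.

**Proof of Theorem 1(b).** If $r=1$, there are no $(r-2)$-fault paths at all. So assume $r\ge2$.

On the stretch of hubs $0,\dots,4r$, add $r$ chords joining hub $4r$ to hubs $2,4,\dots,2r$. Delete any $r-2$ or fewer edges of the graph. Two of these chords survive, say those at hubs $i<j$. Then neither half of the stretch is a shortest path.

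* The part of $\pi$ from hub $0$ to hub $2r$ spends at least $4$ edges between $i$ and $j$. The two chords join $i$ to $j$ in $2$ edges.
* The part of $\pi$ from hub $2r$ to hub $4r$ has length $4r$. By (T), walking back from $2r$ to $i$ and taking its chord costs at most $2(2r-i)+1<4r$.

So neither half is an $(r-2)$-fault path.

Now take $N=4rk$, and place a translate of these chords on each of the $k$ consecutive stretches of $4r$ steps. This uses $kr\le f$ chords. The argument above applies to all $2k$ halves, so by (P) at least $2k+1$ pieces are needed. ∎

**Remark.** The definition lets a piece choose any fault set, including edges of $\pi$ outside that piece. This is why the line is thick. The example in the arXiv version of [2] uses an ordinary path, and its analysis implicitly assumes that such edges are not deleted.

## 4. The exact number of pieces

Halving every block might look wasteful, but the construction of Section 2 is within two pieces of optimal.

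> **Theorem 2.** In Theorem 1(a), the bound $4k$ can be replaced by $4k-2$. If $k\ge2$ and $f\ge72k^3$, it cannot be replaced by anything smaller.

**Proof of the upper bound.** Use the notation of Section 2. If $t=0$, then $|F|\le r$ and one piece suffices. Otherwise, we show that the two end blocks need not be halved.

At most $r$ entries of the list are smaller than $c_1$. Delete the corresponding edges of $F$. A path from $v_0$ now moves at most one level per step while it is below level $c_1$, so $\pi[0,c_1]$ is shortest.

Likewise, at most $r$ entries are larger than $c_t$. If we delete their edges instead, a path from $v_\ell$ moves at most one level per step while it is above level $c_t$. So $\pi[c_t,\ell]$ is shortest.

The total number of pieces is at most $2+2(t-1)\le4k-2$.

**Proof of the lower bound.** Put $K=2k-1\ge3$ and $n=\lfloor\sqrt{f/K}\rfloor$. Then $n\ge6k$, so
$$2kn(n-1)-K(n+1)^2=n^2-(6k-2)n-(2k-1)>0.$$
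Since $f<K(n+1)^2$, this gives $r<2n(n-1)$.

Along a thick line, place *clusters* $C_1,\dots,C_K$, each consisting of $n^2$ consecutive hubs. Leave a *gap* of $f$ steps from the last hub of each cluster to the first hub of the next. For $0\le x,y<n$, let $(i;x,y)$ be the hub in position $nx+y$ of $C_i$, counting from $0$.

For each $i$, add a *bundle* of $n^2$ chords joining
$$(i;x,y)\quad\text{to}\quad(i+1;y,x)\qquad(0\le x,y<n),$$
with cluster indices taken modulo $K$. There are $Kn^2\le f$ chords in all. Delete any set of at most $r$ edges. Since $r<f$, property (T) applies.

*The part of $\pi$ spanning a cluster $C_i$ is not shortest.* The chords at $C_i$ join $(i;x,y)$ to $(i\pm1;y,x)$. Group them by the sign and by $y$, which gives $2n$ groups of $n$ chords. Since $r<2n(n-1)$, two chords of some group survive. Let their ends in $C_i$ be $(i;x,y)$ and $(i;x',y)$, and put $\delta=|x-x'|\ge1$. Between these hubs, $\pi$ has length $2n\delta$. The other ends of the two chords are only $\delta$ steps apart, so there is a detour of length at most $2\delta+2<2n\delta$.

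*The part of $\pi$ spanning a gap is not shortest.* Since $r<2n^2$, at most one bundle is deleted entirely. The bundles join the clusters in a cycle, so the surviving chords still connect all the clusters. The ends of the gap are therefore joined by a route that uses at most $K-1$ chords and visits each cluster at most once. By (T), we can take its length to be at most
$$(K-1)+2K(n^2-1)<2f,$$
whereas $\pi$ has length $2f$ across the gap.

The $K$ clusters and $K-1$ gaps give $2K-1$ edge-disjoint subpaths that are not $r$-fault paths. By (P), at least $2K=4k-2$ pieces are needed. ∎

## 5. Weights and running time

In a weighted graph a single edge need not be an $r$-fault path. As in [1, 2], we therefore allow single edges between the pieces.

> **Theorem 3.** Let $G$ have nonnegative edge weights $w$, let $1\le k\le f$ be integers, and let $r=\lfloor f/k\rfloor$. Every $f$-fault path can be written as $\pi_1e_1\pi_2\cdots e_{q-1}\pi_q$ with $q\le4k$, where each $e_i$ is an edge and each $\pi_i$ is an $r$-fault path, possibly a single vertex.

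**Proof.** Let $\pi$ be a shortest path in $G-F$, where $|F|\le f$. Define levels and marks as in Section 2, using weighted distances and $\ell=w(\pi)$. The marks cut the real interval $[0,\ell]$ into at most $2k$ closed intervals. Halve each one at its exact midpoint.

Assign each vertex of $\pi$ to the first half-interval containing its level. Levels are nondecreasing along $\pi$, so this splits $\pi$ into at most $4k$ subpaths joined by single edges.

Consider one such subpath, from $x$ to $y$, assigned to a half of the interval $[a,b]$. Define $X$ from $a$ and $b$ as in Section 2, so that $|X|\le r$. Set
$$\varphi(u)=\max\bigl\{0,\ \min\{\lambda(u)-a,\ b-\lambda(u)\}\bigr\}.$$
Every edge $uv$ of $G-X$ satisfies $|\varphi(u)-\varphi(v)|\le w(uv)$:

* If $uv\notin F$, then $|\varphi(u)-\varphi(v)|\le|\lambda(u)-\lambda(v)|\le w(uv)$.
* If $uv\in F\setminus X$, then $\varphi(u)=\varphi(v)=0$.

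So every path from $x$ to $y$ in $G-X$ has weight at least $|\varphi(x)-\varphi(y)|$. Since $\lambda(x)$ and $\lambda(y)$ lie in the same half of $[a,b]$, this equals $|\lambda(x)-\lambda(y)|$, which is the weight of the subpath. ∎

**Running time.** Given $G=(V,E)$, $F$, $\pi$ and $k$, the constructions need one single-source shortest-path computation in $G-F$, one sort of $2|F|$ numbers, and a scan of the sorted list and of $\pi$. They output the pieces together with their fault sets, which are subsets of $F$.

For unweighted graphs, breadth-first search and counting sort give time $O(|V|+|E|)$. For weighted graphs, Dijkstra's algorithm and comparison sorting give time $O((|V|+|E|)\log|V|)$.
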